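# A short elementary proof of the Mityagin–Siegl Riesz basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Siegl proved that a locally form-subordinate perturbation of a self-adjoint operator with discrete spectrum has a Riesz basis of root vectors. We prove this using the contraction principle, the Cauchy–Schwarz inequality and a dimension count. No resolvent estimate, contour-integral estimate or completeness theorem is needed. The same proof gives a more general theorem with the sharp constant 1/4.

## 1. Introduction

Let $A$ be a self-adjoint operator in a complex Hilbert space $H$ with an orthonormal basis of eigenvectors:
$$A\psi_m=\mu_m\psi_m,\qquad 0<\mu_1\le\mu_2\le\dots\to\infty .$$
We identify $f\in H$ with the sequence $f_m=\langle f,\psi_m\rangle$. On $\mathcal D=\{f:\sum\mu_m|f_m|^2<\infty\}$ consider the forms
$$a(f,g)=\sum_m\mu_mf_m\overline{g_m},\qquad b(f,g)=\sum_{m,k}b_{mk}f_k\overline{g_m}.$$
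Let $T$ be the operator associated with $a+b$; its definition is recalled in Section 2. A *root vector* of $T$ is a nonzero element of some $\ker(T-\lambda)^j$. A *Riesz basis* is the image of an orthonormal basis under a bounded, boundedly invertible operator.

The hypothesis of Mityagin and Siegl [1] is that, for some $\kappa,\gamma,M>0$, $\alpha\in\mathbb R$ and $N_0\in\mathbb N$,
$$\mu_{k+1}-\mu_k\ge\kappa k^{\gamma-1}\quad(k\ge N_0),\qquad |b_{mk}|\le \frac{M}{m^\alpha k^\alpha},\qquad 2\alpha+\gamma>1. \tag{1}$$

They describe their basis through Riesz projections. Put $r_n=\frac\kappa2n^{\gamma-1}$. For $N_1\ge N_0$ and $h>0$, consider the disjoint open boxes
$$\begin{aligned}
\Pi_0&=\{z:-h<\operatorname{Re}z<\mu_{N_1}+r_{N_1},\ |\operatorname{Im}z|<h\},\\
\Pi_n&=\{z:\mu_n-r_{n-1}<\operatorname{Re}z<\mu_n+r_n,\ |\operatorname{Im}z|<r_n\},\qquad n>N_1 .
\end{aligned}$$
Call $(N_1,h)$ *admissible* if these boxes cover the spectrum of $T$ and their Riesz projections $P_0,P_n$ satisfy $\operatorname{rank}P_n=1$ and $P_n\psi_n\ne0$ for all $n>N_1$.

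**Theorem 1** (Mityagin–Siegl [1, Theorem 3.4]). *Assume (1).*

*(a) $H$ has a Riesz basis of root vectors of $T$, all but finitely many of which are eigenvectors.*

*(b) Admissible pairs exist. For each of them, $\operatorname{rank}P_0=N_1$, and any basis of $\operatorname{Ran}P_0$ together with the vectors $P_n\psi_n$, $n>N_1$, is a Riesz basis of $H$.*

### Previous results and proofs

Theorem 1 extends earlier work on local subordination by Adduci and Mityagin, by Shkalikov, and by Mityagin and Siegl; see [1] and the survey [5]. In [2] the powers in (1) were replaced by general weights, $|b_{mk}|\le\omega_m\omega_k$. The main assumption there is that
$$\sigma_n:=\sum_{m\ne n}\frac{\omega_m^2}{|\mu_m-\mu_n|}$$
tends to zero. The most general version I know is [3, Theorem 2.4], which removes a Schatten class assumption from [2] and allows arbitrary multiplicities. (My description of [2] follows [3].)

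The proofs in [1, 2, 3] have four stages.

1. The resolvent is factorized and estimated in several regions of the plane, to localize the spectrum.
2. A continuity argument gives the ranks of the Riesz projections.
3. Completeness is proved separately. In [1, 2] this rests on the resolvent lying in a Schatten class. In [3] the resolvent is integrated over expanding squares, following Motovilov and Shkalikov [6].
4. Contour integrals of the terms of the resolvent expansion are estimated and summed, and a basis criterion from Gohberg and Krein's book is applied.

For a different class of perturbations, [4] has a shorter estimate in stage 4, but it keeps all four stages.

### What is new

The proof below replaces this scheme by a direct construction. We find the high eigenvectors as fixed points, together with bounds on all their coordinates. These bounds show that they form a Riesz basis of a subspace of finite codimension. Linear algebra then supplies the missing vectors. Localization, ranks and completeness all come out as consequences. The argument proves the following.

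**Theorem 2.** *Let $|b_{mk}|\le\omega_m\omega_k$ with all $\omega_m>0$. Suppose that, for some $N\ge1$ and $\varepsilon<1/4$,*
$$\mu_n\text{ is simple and }\ \sigma_n\le\varepsilon\qquad\text{for all }n\ge N. \tag{2}$$
*Then $H$ has a Riesz basis $(u_n)_{n\ge1}$ such that $u_1,\dots,u_N$ is a Jordan basis for $T$ on an invariant subspace, and for $n>N$*
$$Tu_n=\lambda_nu_n,\qquad \langle u_n,\psi_n\rangle=1,\qquad|\lambda_n-\mu_n|\le2\omega_n^2,\qquad\|u_n-\psi_n\|^2\le4\sigma_n. \tag{3}$$

So, for eventually simple eigenvalues, the condition $\sigma_n\to0$ of [2, 3] can be weakened to $\limsup\sigma_n<1/4$. Section 4 shows that $1/4$ is optimal. We do not treat the arbitrary multiplicities of [3]. We also neither use nor reprove the higher-order expansions of [1, Theorem 3.2].

The individual tools are known. Writing an eigenvector equation as a quadratic fixed point problem is classical; see [7], and [8] for the same map on finite matrices. It also underlies the Friedrichs–Baskakov method of similar operators [9]. The treatment in [9] assumes an $A$-bounded operator perturbation, which (1) does not provide. Step 2 below combines the Paley–Wiener argument with the Schur test, which [1] applies to a similar matrix. The contribution here is to run the contraction in the $\ell^1$ norm with weights $\omega_m$. Its output is then exactly what the Schur test needs, and stages 1–4 become unnecessary.

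## 2. Proof of Theorem 2

Write $\Delta_{mn}=|\mu_m-\mu_n|$. For every $m\ge1$,
$$\sum_{n>N,\ n\ne m}\frac{\omega_n^2}{\Delta_{mn}}\le\varepsilon;\qquad\text{in particular,}\quad\omega_n^2\le\varepsilon\Delta_{mn}\quad(n>N,\ n\ne m). \tag{4}$$
Indeed, the sum is at most $\sigma_m$ if $m\ge N$. If $m<N$, it is at most $\sigma_N$, because $\mu_m\le\mu_N$.

For a sequence $x$ with $\|x\|_\omega:=\sum_k\omega_k|x_k|<\infty$, put $(Bx)_m=\sum_kb_{mk}x_k$. Then
$$|(Bx)_m|\le\omega_m\|x\|_\omega. \tag{5}$$

**The operator $T$.** Since $\sigma_N<\infty$, we have $\sum\omega_m^2/\mu_m<\infty$. Choose $s>0$ with $\sum\omega_m^2/(\mu_m+s)\le\frac12$. By (5) and Cauchy–Schwarz,
$$|b(f,g)|\le\|f\|_\omega\|g\|_\omega,\qquad\|f\|_\omega^2\le\tfrac12\big(a(f,f)+s\|f\|^2\big).$$
So $a+b+s\langle\cdot,\cdot\rangle$ is bounded and coercive on $\mathcal D$ with its form norm. As in [1], the representation theorem [10, Theorems VI.2.1 and VI.2.5] defines a closed, densely defined operator $T$. Since finite sequences are dense in $\mathcal D$, its definition reads, for $f,g\in H$,
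$$Tf=g\iff f\in\mathcal D\ \text{ and }\ \mu_mf_m+(Bf)_m=g_m\ \text{ for all }m. \tag{6}$$
The same theorem says that $R=(T+s)^{-1}$ is a bounded operator on $H$, and that $T^*$ arises in the same way from the matrix $(\overline{b_{km}})$.

### Step 1. The eigenvectors

Fix $n>N$. Let $K$ be the set of sequences $x$ with
$$x_n=1,\qquad|x_m|\le\frac{4\omega_m\omega_n}{\Delta_{mn}}\quad(m\ne n). \tag{7}$$
By (2) and (4), every $x\in K$ satisfies
$$\|x\|_\omega\le(1+4\sigma_n)\omega_n\le2\omega_n,\qquad\omega_n|x_m|\le\omega_m. \tag{8}$$
Thus $K$ is a nonempty closed subset of the Banach space with norm $\|\cdot\|_\omega$. Define
$$F(x)_n=1,\qquad F(x)_m=\frac{(Bx)_m-(Bx)_n\,x_m}{\mu_n-\mu_m}\quad(m\ne n).$$
By (5) and (8), the numerator has modulus at most $2\omega_m\|x\|_\omega\le4\omega_m\omega_n$. So $F$ maps $K$ into $K$.

For $x,y\in K$, $z=x-y$ and $m\neq n$, the same two bounds give
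$$\Delta_{mn}|F(x)_m-F(y)_m|=|(Bz)_m-(Bz)_nx_m-(By)_nz_m|\le2\omega_m\|z\|_\omega+2\omega_n^2|z_m|.$$
Multiply by $\omega_m/\Delta_{mn}$ and sum over $m\ne n$. By (2) and (4),
$$\|F(x)-F(y)\|_\omega\le4\varepsilon\|x-y\|_\omega .$$
Since $4\varepsilon<1$, the map $F$ has a fixed point $x\in K$.

Put $\lambda_n=\mu_n+(Bx)_n$. Then $|\lambda_n-\mu_n|\le2\omega_n^2$, and $F(x)=x$ says that
$$\mu_mx_m+(Bx)_m=\lambda_nx_m\qquad\text{for all }m.$$
Multiplying the bounds on $|x_m|$ in (7) and (8) gives $\sum_{m\ne n}|x_m|^2\le4\sigma_n$. Also, (7) gives $\sum_m\Delta_{mn}|x_m|^2\le16\omega_n^2\sigma_n$. Hence $x\in\mathcal D$, and by (6) the vector $u_n:=x$ satisfies (3).

### Step 2. They form a Riesz basis of a subspace of codimension $N$

Let $(c_n)_{n>N}$ be finitely supported. Use (7), then Cauchy–Schwarz with (4), then (2):
$$\begin{aligned}
\Big\|\sum_{n>N}c_n(u_n-\psi_n)\Big\|^2
&\le16\sum_m\omega_m^2\Big(\sum_{n>N,\ n\ne m}\frac{\omega_n|c_n|}{\Delta_{mn}}\Big)^2\\
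&\le16\varepsilon\sum_m\omega_m^2\sum_{n>N,\ n\ne m}\frac{|c_n|^2}{\Delta_{mn}}
\ \le\ 16\varepsilon^2\sum_{n>N}|c_n|^2 .
\end{aligned}$$
Define $U\psi_n=\psi_n$ for $n\le N$ and $U\psi_n=u_n$ for $n>N$. Then $\|U-I\|\le4\varepsilon<1$, so $U$ is invertible. Therefore $(u_n)_{n>N}$ is a Riesz basis of its closed span $L$, and $L$ has codimension $N$.

### Step 3. The remaining $N$ vectors

The matrix $(\overline{b_{km}})$ satisfies the same hypothesis as $(b_{mk})$. So Steps 1 and 2 also give eigenvectors $T^*v_n=\lambda_n'v_n$, $n>N$, with the properties in (3), and
$$E=\{v_n:n>N\}^\perp$$
has dimension $N$.

Each $v_n$ is an eigenvector of $R^*$, so $RE\subset E$. Since $R$ is injective, $RE=E$. Thus $E\subset\operatorname{Dom}T$ and $TE\subset E$. Let $u_1,\dots,u_N$ be a Jordan basis of $T|_E$.

It remains to show that $E\cap L=\{0\}$. For distinct $m,n>N$, (3) and (4) give
$$|\lambda_m-\mu_m|+|\lambda_n'-\mu_n|\le4\varepsilon\Delta_{mn}<|\mu_m-\mu_n|.$$
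Hence $\lambda_m\ne\overline{\lambda_n'}$, and so $\langle u_m,v_n\rangle=0$. On the other hand, (3) gives
$$|\langle u_n,v_n\rangle-1|=|\langle u_n-\psi_n,\,v_n-\psi_n\rangle|\le4\sigma_n<1,$$
so $\langle u_n,v_n\rangle\ne0$. A vector $\sum_{m>N}c_mu_m\in L$ is therefore orthogonal to every $v_n$ only if every $c_m$ vanishes.

Thus $E\cap L=\{0\}$. Since $\dim E=\operatorname{codim}L$, the space $H$ is the direct sum of $E$ and $L$. The bounded operator $W$ given by $W\psi_n=u_n$, $n\ge1$, is then bijective, so $(u_n)_{n\ge1}$ is a Riesz basis of $H$. ∎

## 3. Proof of Theorem 1

### Part (a)

Take $\omega_m=\sqrt M\,m^{-\alpha}$ and put $\delta=2\alpha+\gamma-1>0$. By Theorem 2, it suffices to show that $\sigma_n\to0$.

Let $j<k$ with $k\ge2N_0$. At least half of the gaps $\mu_{i+1}-\mu_i$, $j\le i<k$, have $i\ge\lfloor k/2\rfloor$. By (1), each of these is at least a fixed positive multiple of $k^{\gamma-1}$. Hence $\mu_k-\mu_j\ge c\,(k-j)k^{\gamma-1}$ with a constant $c>0$. For $n\ge2N_0$, the eigenvalue $\mu_n$ is therefore simple, and
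$$\sigma_n\le\frac Mc\sum_{m\ne n}\frac{m^{-2\alpha}\max(m,n)^{1-\gamma}}{|m-n|}.$$

The terms with $n/2<m<2n$ contribute $O(n^{-\delta}\log n)$. For all other terms $|m-n|\ge\frac12\max(m,n)$, so they contribute at most
$$\frac{2M}c\sum_mm^{-2\alpha}\max(m,n)^{-\gamma}.$$
This tends to zero by dominated convergence, with majorant $m^{-1-\delta}$. So $\sigma_n\to0$. ∎

### Part (b)

We only have to compare the two bases. Let $N$, $u_n$ and $W$ be as in Section 2. The operator $W^{-1}RW$ is the direct sum of a finite matrix and $\operatorname{diag}\big((\lambda_n+s)^{-1}\big)_{n>N}$. Taking inverses,
$$W^{-1}TW=J\oplus\operatorname{diag}(\lambda_n)_{n>N}, \tag{9}$$
where $J$ is a Jordan matrix. Denote its diagonal entries by $\lambda_1,\dots,\lambda_N$.

Let $\theta_n=\langle W^{-1}\psi_n,\psi_n\rangle$ be the $n$-th coordinate of $\psi_n$ in the basis $(u_k)$. By (3),
$$|\lambda_n-\mu_n|\le2Mn^{-2\alpha}=o(r_n),\qquad|\theta_n-1|\le\|W^{-1}\|\,\|\psi_n-u_n\|\to0 .$$
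Choose $N_2\ge\max(N,N_0)$ so that $\lambda_n\in\Pi_n$ and $|\theta_n-1|\le\frac12$ for $n>N_2$. In particular $\lambda_n\to\infty$, so by (9) the spectrum of $T$ is $\{\lambda_n:n\ge1\}$. Also by (9), the Riesz projection of a box is the coordinate projection onto those $u_n$ whose $\lambda_n$ lies in the box.

Take $N_1\ge N_2$ large, and then $h$ large. Then $\Pi_0$ contains $\lambda_1,\dots,\lambda_{N_1}$. For $n>N_1$, the box $\Pi_n$ contains only $\lambda_n$, and $P_n\psi_n=\theta_nu_n\ne0$. So admissible pairs exist.

Now let $(N_1,h)$ be any admissible pair, and put $N_3=\max(N_1,N_2)$. For $n>N_3$, the projection $P_n$ has rank one and $\lambda_n\in\Pi_n$. So $P_n$ is the $n$-th coordinate projection, and $P_n\psi_n=\theta_nu_n$. The other boxes contain exactly $\lambda_1,\dots,\lambda_{N_3}$, whence
$$\operatorname{span}(u_1,\dots,u_{N_3})=\operatorname{Ran}P_0\dotplus\operatorname{Ran}P_{N_1+1}\dotplus\dots\dotplus\operatorname{Ran}P_{N_3}.$$
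Thus $\operatorname{rank}P_0=N_1$. The system in (b) is obtained from $(u_n)$ by changing the basis of this finite-dimensional span and multiplying the other vectors by $\theta_n$, where $\frac12\le|\theta_n|\le\frac32$. It is therefore a Riesz basis. ∎

## 4. The constant 1/4 is sharp

This section is not needed for Theorem 1. It adapts the $2\times2$ block example of [1, Section 5.1], which goes back to Adduci and Mityagin.

**Proposition 3.** *There are $A$, $b$ and weights with $|b_{mk}|\le\omega_m\omega_k$ and $\sigma_n\to1/4$ such that $T$ has no Riesz basis of root vectors.*

*Proof.* Put $d_k=2^{-k}$ and
$$\mu_{2k-1}=k,\qquad\mu_{2k}=k+d_k,\qquad\omega_{2k-1}^2=\omega_{2k}^2=d_k/4 .$$
For $n\in\{2k-1,2k\}$, the other index of the pair contributes exactly $1/4$ to $\sigma_n$. All remaining indices contribute at most $\sum_{j\ne k}2^{-j}/|j-k|$, which tends to zero.

Choose $t_k\in(0,1)$ with $t_k\to1$. Let $(b_{mk})$ be block diagonal, with block $B_k$ on $\operatorname{span}(\psi_{2k-1},\psi_{2k})$. Then $T$ is the orthogonal sum of blocks $T_k$, where
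$$B_k=\frac{d_k}4\begin{pmatrix}1&t_k\\-t_k&-1\end{pmatrix},\qquad T_k=\Big(k+\frac{d_k}2\Big)I+\frac{d_k}4\begin{pmatrix}-1&t_k\\-t_k&1\end{pmatrix}.$$
With $\tau_k=\sqrt{1-t_k^2}$, the block $T_k$ has eigenvalues $k+\frac{d_k}2\pm\frac{d_k}4\tau_k$ and eigenvectors $(t_k,\,1\pm\tau_k)$.

All these eigenvalues are distinct. So a complete system of root vectors must contain multiples of both eigenvectors of every block. The angle between the two tends to zero as $k\to\infty$, which is impossible in a Riesz basis. ∎
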